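\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Claim}[equation]{Claim}
\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rRm}{r_{\mathrm{Rm}}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Perelman's monotonicity across singularities]{Perelman's monotonicity holds across every four-dimensional Ricci flow singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that any closed Ricci flow continuing a closed four-dimensional Ricci flow past a singular time inherits its scalar curvature and entropy bounds, and acquires no new volume and no new fundamental group. Nothing is assumed about the singularity or about the way in which it is resolved.
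\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Shrinking solitons are classified largely in the hope of continuing the Ricci flow past the singularities that they model. On K\"ahler surfaces this hope has been realized. The soliton of Bamler, Cifarelli, Conlon, and Deruelle \cite{BCCD} completed the list of models (see also \cite{LW}), every finite time singularity is now known to be of Type I \cite{CHM,CCHZ,XZ}, and the flow crosses each contraction by way of a shrinker, a cone, and an expander \cite{SW,CHL}.

For general metrics in real dimension four, tangent flows are shrinking orbifolds \cite{Bam3}, but no list is available. Flows out of certain conical singularities have been constructed \cite{GS,BC}. The blowdown singularity has been shown to be stable \cite{Shin,KO} and can be flowed through \cite{KO}. Continuations need not be unique in dimensions five to eight \cite{AK}, and an example has recently been given in dimension four \cite{Non}.

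A theory of flows through singularities must say which continuations are admissible, because Perelman's estimates are needed again at the next singular time. So far admissibility has been built in. Perelman's surgery is designed to preserve his estimates \cite{Per2}, the singular flows of \cite{KL,BK} have canonical neighborhoods by definition, and the degree of \cite{BC} counts only expanders of nonnegative scalar curvature. Without such a condition, the maximum principle gives only $R\geq -2/t$ at time $t$ after the singularity. This does not prevent, say, a hyperbolic summand from growing out of a singular point.

In this paper we show that in dimension four every smooth closed continuation is admissible, whatever the singularity. The reason is that Perelman's operator $-4\Delta+R$ is essentially self-adjoint on the regular part of every singular time-slice, and so cannot detect what has been attached along the singular set. We do not construct continuations. In particular, the larger goal of a Ricci flow with surgery on all closed four-manifolds is not reached here.

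\subsection{Main results}
We first fix the terminology.

Let $(M,g(t))_{t\in[-T,0)}$ be a solution of $\partial_tg=-2\Ric$ on a closed four-manifold, which need not be connected or orientable. Its \emph{regular part} at time $0$ is the open set $Z\subset M$ of points having a neighborhood on which the curvature stays bounded as $t\nearrow0$. On $Z$ the metrics converge locally smoothly to a metric $g_0$ of finite volume, in general incomplete.

A \emph{continuation} is a Ricci flow $(N,h(t))_{t\in(0,T']}$ on a closed connected four-manifold, together with an open embedding $Z'\subset N$ of a non-empty union $Z'$ of components of $Z$, such that
\[ h(t)\longrightarrow g_0\quad\text{in $C^\infty_{\mathrm{loc}}(Z')$ as $t\searrow0$.} \]
No condition is placed on $N\setminus Z'$. Its topology is arbitrary, and its curvature, diameter, and volume may behave in any way as $t\searrow0$.

Perelman's functionals are
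\[ \WW(g,w,\tau)=\int\Big(\tau\big(4|\nabla w|^2+Rw^2\big)-w^2\log w^2\Big)\,dg-4-2\log(4\pi\tau), \]
its infimum $\mu(g,\tau)$ over all $w$ with $\int w^2dg=1$, and the lowest eigenvalue $\lambda(g)$ of
\[ L:=-4\Delta+R. \]

\begin{mtheorem}[Every continuation is admissible]\label{thmA}
For any continuation and all $s\in[-T,0)$, $t\in(0,T']$, and $\tau>0$, the following hold.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $Z'$ is connected and $\pi_1(Z')\to\pi_1(N)$ is surjective.
\item $\min_NR_{h(t)}\geq\inf_{Z'}R_{g_0}\geq\min_MR_{g(s)}$.
\item $\vol(N,h(t))\to\vol(Z',g_0)$ as $t\searrow0$.
\item $\mu(h(t),\tau)\geq\mu(g(s),\tau+t-s)$ and $\lambda(h(t))\geq\lambda(g(s))$.
\item Every bounded $\psi_0\in C^\infty(Z')$ is the locally smooth initial value of a unique bounded solution $\psi$ of the heat equation on $N\times(0,T']$, and $\sup_N|\nabla\psi(\cdot,t)|\leq\sup_{Z'}|\nabla\psi_0|$.
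\end{enumerate}
\end{mtheorem}

Theorem \ref{thmA} rests on a property of the singular slice alone. For $x\in Z$, let $\rho(x)$ be the supremum of all $r\leq\sqrt T$ such that $B_{g_0}(x,r)$ is relatively compact in $Z$ and $|{\Rm}|\leq r^{-2}$ on $B_{g_0}(x,r)\times[-r^2,0]$.

\begin{mtheorem}[Essential self-adjointness]\label{thmB}
The operator $L$ of $(Z,g_0)$ is essentially self-adjoint on $C_c^\infty(Z)$. Moreover, suppose that $w\in L^2(Z)$ and $W\in L^4(Z)$ are smooth, nonnegative, and satisfy $Lw\leq Ww$. Then $w$ is bounded, and there is a constant $C$ such that
\[ \int_{\{\rho\leq r\}}w^2\,dg_0\leq Cr^4\qquad\text{for all $r>0$.} \]
\end{mtheorem}

The model for Theorem \ref{thmB} is the classical fact that the Laplacian on $\IR^n\setminus\{0\}$ is essentially self-adjoint precisely when $n\geq4$ \cite{RS}. Isolated singular points are therefore borderline, and the singular set of a Ricci flow may even be two-dimensional. Using \cite{Bam3}, we show that at all but boundedly many scales one of three things happens. The flow may be close to a flat cone, and then the singular set does not branch. It may be close to a non-flat shrinker with a single center, and then positive scalar curvature damps subsolutions of $L$ by a definite factor. Or the shrinker splits off a line. It is then a cylinder, whose scalar curvature at the singular time is so large that the damping outweighs any branching. Summing over scales gives the sharp power $r^4$.

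To obtain Theorem \ref{thmA}, we follow a conjugate heat kernel of the continuation back to time $0$. By Perelman's Harnack inequality, its square root restricts to an $L^2$ subsolution on $Z'$, so Theorem \ref{thmB} shows that the kernel has very little mass near the singular set. The Poincar\'e inequality of Hein and Naber \cite{HN} then forbids any mass from remaining in $N\setminus Z'$. This is what allows the monotonicity formulas to pass through.

The induction on the entropy in our covering argument is modeled on the bubble tree decomposition of Cheeger and Naber \cite{CN}; for volume estimates on singular sets of four-dimensional flows, see Fang and Li \cite{FL}. Part (i) is an analogue of the theorem of Witten and Yau \cite{WY} on conformally compact Einstein manifolds, and of White's theorem \cite{Whi} on topological change under mean curvature flow. Part (ii) is in the spirit of Lee's theorem \cite{Lee}.

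Theorem \ref{thmA} can be applied repeatedly. Consider a flow that starts from a closed four-manifold at time $0$ and is smooth and closed away from a discrete set of times, at each of which every component of the outgoing flow is a continuation of the incoming one. By (ii) and (iv), its minimal scalar curvature is nondecreasing and $\mu(g(t),\tau)\geq\mu(g(0),\tau+t)$. It is therefore $\kappa$-noncollapsed at scales below $1$ \cite{Per1}, with $\kappa$ depending only on $g(0)$ and on an upper bound for $t$, and not on the number or nature of the singularities. If $R\geq R_0>0$ initially, then it cannot exist beyond time $2/R_0$. By (i), a neck that has pinched never reopens. On the other hand, monotonicity of the entropy cannot serve to choose between different smooth closed continuations, since all of them have it.

For K\"ahler surfaces we obtain the following picture. If the volume tends to zero, as it does in \cite{BCCD}, then $Z$ is empty and there is nothing to continue. Otherwise the flow contracts disjoint $(-1)$-curves $E_1,\dots,E_k$ to points of a surface $X'$, and $Z=M\setminus\bigcup E_j$ \cite{SW,CT}. Let $N$ be any continuation, K\"ahler or not. It is obtained by attaching a compact manifold to the $k$ boundary spheres of $X'$ minus $k$ balls. By (i) and van Kampen's theorem, this manifold has $k$ components and each is simply connected. Hence $N\cong X'\#N_1\#\cdots\#N_k$ with $\pi_1(N_j)=1$, and $h(t)$ obeys the scalar curvature and entropy bounds of the initial K\"ahler metric.

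\section{Proof of Theorem \ref{thmB}}
Both theorems are unaffected by parabolic rescaling and by shortening the time interval, so we assume that $T=4$ and $R\geq-1$. In this section we may also take $M$ to be connected. By \cite{Zha,Ye} there is a constant $C_S$ such that at all times $t\in[-4,0)$,
\begin{equation}\label{sob}
\|\xi\|_{L^4}^2\leq C_S\int\big(4|\nabla\xi|^2+(R+2)\xi^2\big)\qquad\text{for all $\xi\in W^{1,2}(M)$.}
\end{equation}
Letting $t\nearrow0$, we see that \eqref{sob} also holds for compactly supported $\xi$ on $(Z,g_0)$.

For a closed four-dimensional Ricci flow and $\tau=t-s>0$, write
\[ d\nu_{x,t;s}=K(x,t;\cdot,s)\,dg(s)=(4\pi\tau)^{-2}e^{-f}dg(s) \]
for the conjugate heat kernel measure and $\NN_{x,t}(\tau)=\int f\,d\nu_{x,t;s}-2$ for the pointed Nash entropy. Perelman's monotonicity provides an $A<\infty$ such that our flow satisfies $\NN_{x,t}(\tau)\geq-A$ for $t\in[-1,0)$ and $\tau\leq1$.

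We shall work in a single smooth time-slice $t_0$. There we put $\NN(x,s):=\NN_{x,t_0}(s^2)$, and we let $\rRm(x)$ be the supremum of all $r$ such that $|{\Rm}|\leq r^{-2}$ on $B_{g(t_0)}(x,r)\times[t_0-r^2,t_0]$. We also set
\[ d(x,y):=\inf\big\{s>0:\ d_{W_1}^{g(t_0-s^2)}(\nu_{x,t_0;t_0-s^2},\nu_{y,t_0;t_0-s^2})\leq s\big\}, \]
and write $B(x,s)$ for the open balls of $d$. The results that we quote are the following.

\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item The distance $d^{g(s)}_{W_1}(\nu_{x,t;s},\nu_{y,t;s})$ is nondecreasing in $s$ and is at most $d_{g(t)}(x,y)$. For a universal $H\geq1$, there is always a point $z$ with $\int d_{g(s)}^2(z,\cdot)\,d\nu_{x,t;s}\leq H(t-s)$ \cite[Lemma 2.7, Proposition 3.12]{Bam1}. In particular, at the scales that we use, $d$ satisfies the triangle inequality and $d(x,\cdot)$ is $1$-Lipschitz with respect to $g(t_0)$.

\item The function $\NN_{x,t}(\tau)$ is nonpositive and nonincreasing, and
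\[ \tfrac{d^2}{d\tau^2}\big(\tau\NN_{x,t}(\tau)\big)=-2\tau\int\big|{\Ric}+\nabla^2f-\tfrac1{2\tau}g\big|^2d\nu_{x,t;t-\tau}. \]
If $R\geq-1/\tau$, then $K(x,t;\cdot,t-\tau)\leq C\tau^{-2}e^{-\NN_{x,t}(\tau)}$. If $v$ solves the heat equation on $[s,t]$ and takes values in $(0,1)$, then $\Phi^{-1}\circ v(\cdot,t)$ is $(t-s)^{-1/2}$-Lipschitz, where $\Phi(a)=\int_{-\infty}^a(4\pi)^{-1/2}e^{-b^2/4}db$ \cite[Proposition 5.2, Theorems 7.1 and 4.1]{Bam1}.

\item For our flow, $t_0\in[-1,0)$, and $s,\gamma\leq1$, we have $\vol B(x,s)\leq Cs^4$, and $B(x,s)$ is covered by $C(\gamma)$ balls of radius $\gamma s$ with centers in $B(x,s)$. If $\rRm(x)\geq s$, then $\rRm\geq cs$ on $B(x,cs)$ for a universal $c>0$ \cite[Theorems 9.8 and 9.11, Corollary 9.6]{Bam1}.

\item (Pseudolocality \cite{Per1,Lu}.) For each $\kappa>0$ there is an $\eps>0$ with the following property. If on a closed flow $|{\Rm}|\leq r^{-2}$ on $B_{g(t_1)}(x,r)$ at time $t_1$, and this ball has volume at least $\kappa r^4$, then $|{\Rm}|\leq(\eps r)^{-2}$ on $B_{g(t_1)}(x,\eps r)$ for $t_1\leq t\leq t_1+\eps^2r^2$. By Shi's estimates we may also assume that on this region $g(t)$ is uniformly equivalent to $g(t_1)$ and $|\nabla^{g(t_1)}g(t)|\leq C/r$.

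\item (Compactness \cite{Bam2}, \cite[Theorems 2.5, 2.10, 2.18, 2.46]{Bam3}.) Suppose that $(M_i,g_i(t))$ are closed four-dimensional flows whose time intervals exhaust $(-\infty,0]$, and that $\NN_{x_i,0}(\tau)$ converges to the same finite constant for all $\tau>0$. Then along a subsequence there are a complete connected gradient shrinking soliton orbifold $S$ with isolated singularities, with associated flow $(g_t,f_t)_{t<0}$, and embeddings $\psi_i$ of an exhaustion of its regular part $S_\reg$ into $M_i$, such that
\[ \psi_i^*g_i(t)\to g_t,\qquad K(x_i,0;\psi_i(\cdot),t)\to u:=(4\pi|t|)^{-2}e^{-f_t} \]
locally smoothly on $S_\reg\times(-\infty,0)$. We have $\int u\,dg_t=1$, and either $R>0$ or $\Ric\equiv0$ on $S$.
\end{enumerate}

In the first lemma the time-slice is $t_0=0$. We call a point $y$ \emph{$\delta$-pinched} if $\NN(y,\delta)-\NN(y,\delta^{-1})\leq\delta$.

\begin{Lemma}\label{tri}
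For all $A,\Lambda<\infty$ there is a $\delta\in(0,\frac14)$ with the following property. Consider a closed four-dimensional Ricci flow on $[-2\delta^{-2},0]$ with $R\geq-\delta$ and $\NN(\cdot,\delta^{-1})\geq-A$, and let $x$ be $\delta$-pinched. Then at time $0$ one of the following holds.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\rRm>\delta$ on $B(x,4)\setminus B(x,\frac14)$.
\item $R\geq\delta$ on $B(x,4)$, and every $\delta$-pinched point of $B(x,4)$ lies in $B(x,\frac14)$.
\item $R\geq\Lambda$ on $B(x,4)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose that $(M_i,g_i,x_i)$ are counterexamples with $\delta_i\to0$, and pass to a limit $S$ as in (F5). We take further subsequences without comment.

Given any points $y_i\in B(x_i,4)$, the kernels $K(y_i,0;\psi_i(\cdot),t)$ are bounded by $C|t|^{-2}$, by (F2). Hence they converge locally smoothly on $S_\reg\times(-\infty,0)$ to a solution $u'\geq0$ of the conjugate heat equation with $\int u'dg_t\leq1$.

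\begin{Claim}\label{mass}
We have $\int u'dg_t=1$ for $t\leq-17$. If $u'=u$ at time $-\frac1{25}$, then $d(x_i,y_i)<\frac14$ for large $i$.
\end{Claim}

\begin{proof}
Fix $t\leq-17$ and $\eps>0$, and choose a compact set $\Omega\subset S_\reg$ with $\int_\Omega u\,dg_t>1-\eps^2$. The function $v_i(z):=\nu_{z,-16;t}(M_i\setminus\psi_i(\Omega))$ has $\int v_i\,d\nu_{x_i,0;-16}\leq\eps^2$ for large $i$, and $\Phi^{-1}\circ v_i$ is $1$-Lipschitz by (F2). The measures $\nu_{x_i,0;-16}$ and $\nu_{y_i,0;-16}$ have $W_1$-distance at most $4$. Taking an optimal coupling and applying Markov's inequality twice, we find for any $b>0$ that
\[ \nu_{y_i,0;t}\big(M_i\setminus\psi_i(\Omega)\big)=\int v_i\,d\nu_{y_i,0;-16}\leq\eps+\frac4b+\Phi\big(\Phi^{-1}(\eps)+b\big). \]
The right-hand side is small if we first take $b$ large and then $\eps$ small. This proves the first assertion.

If $u'=u$ at time $-\frac1{25}$, then the total variation distance between the two kernel measures at that time tends to zero. By (F1) both have bounded second moment about some point, and the two points are then a bounded distance apart. By the Cauchy--Schwarz inequality the $W_1$-distance tends to zero as well, so $d(x_i,y_i)\leq\frac15$ for large $i$.
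\end{proof}

\begin{Claim}
$S$ is not Ricci-flat.
\end{Claim}

\begin{proof}
Suppose that it were. Then $\nabla^2f_t=g_t/2|t|$, so the gradient flow of $f_t$ consists of homotheties fixing its minimum point. Hence $S=\IR^4/\Gamma$ with $\Gamma$ possibly trivial, the flow is static, and $u$ is the heat kernel based at the origin.

Since (a) fails, there are $y_i\in B(x_i,4)\setminus B(x_i,\frac14)$ with $\rRm(y_i)\to0$. The corresponding limit $u'$ is locally bounded, so its lift to $\IR^4$ extends smoothly across the origin. By Widder's theorem and Claim \ref{mass}, $u'$ is the heat evolution of a probability measure $m$ on $\IR^4/\Gamma$. The same claim gives $u'\neq u$, so $\supp m$ contains a point $p\neq0$.

We apply (F4) near $\psi_i(p)$, starting from a negative time close to $0$. This gives a ball $U$ about $p$ and a $\sigma>0$ such that the geometry of $g_i$ is uniformly bounded on $\psi_i(U)\times[-\sigma,0]$. Choose $\xi\in C_c^\infty(U)$ with $\xi\geq0$ and $\xi(p)>0$, and regard it as a function on $M_i$. Then $|\Delta_{g_i(t)}\xi|\leq C$ for $t\in[-\sigma,0]$, and $y_i\notin\supp\xi$ for large $i$ because $\rRm(y_i)\to0$. It follows that $\int\xi\,d\nu_{y_i,0;t}\leq C|t|$. Letting $i\to\infty$ and then $t\nearrow0$ gives $\int\xi\,dm=0$, a contradiction.
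\end{proof}

So $R>0$ on $S$. As $R$ is a supersolution of the heat equation and $R_{g_i}\geq-\delta_i$, any sequence $y_i\in B(x_i,4)$ with limit $u'$ satisfies
\begin{equation}\label{Rlow}
\liminf_{i\to\infty}R(y_i,0)\geq\liminf_{i\to\infty}\int R\,d\nu_{y_i,0;t}\geq\int R\,u'\,dg_t\qquad\text{for all $t<0$.}
\end{equation}
Taking $t=-17$, we see that the first half of (b) holds for large $i$. Since (b) fails, there are $\delta_i$-pinched points $y_i\in B(x_i,4)\setminus B(x_i,\frac14)$.

\begin{Claim}
$S$ is smooth and splits off a line.
\end{Claim}

\begin{proof}
The concave functions $\tau\mapsto\tau(\NN_{y_i,0}(\tau)-\NN_{y_i,0}(1))$ tend to zero locally uniformly, so their second derivatives tend to zero in $L^1_{\mathrm{loc}}$. By (F2), wherever $u'=(4\pi|t|)^{-2}e^{-f'_t}$ is positive we have $\Ric+\nabla^2f'_t=g_t/2|t|$, and hence
\[ \nabla^2(f'_t-f_t)=0. \]
By Claim \ref{mass} and the strong maximum principle, there is a largest $t_1\leq0$ such that $u'>0$ on $S_\reg\times(-\infty,t_1)$, and if $t_1<0$ then $u'$ vanishes identically at time $t_1$.

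Suppose that $f'_t-f_t$ were constant in space for each $t<t_1$. As $u$ and $u'$ solve the same linear equation and have the same mass at early times, they would agree for $t<t_1$. By continuity we would have $t_1=0$, and Claim \ref{mass} would contradict $d(x_i,y_i)\geq\frac14$.

So at some time $\nabla(f'_t-f_t)$ is a non-zero parallel vector field on $S_\reg$. The local group at a singular point acts freely on $S^3$ and so fixes no non-zero vector. Therefore $S$ is a complete smooth manifold, and a parallel gradient field splits it.
\end{proof}

The other factor is a complete non-flat three-dimensional shrinker, hence a quotient of the round $S^3$ or $S^2\times\IR$ \cite{Per2,CCZ}. Thus $R\geq1/|t|$ on $S$, and the curvature is bounded on compact time intervals. On such a flow, a nonnegative solution of the conjugate heat equation with bounded mass has constant mass, as one sees by testing against cutoff functions with small Laplacian. By Claim \ref{mass}, every limit $u'$ therefore has mass $1$ for all $t<0$. Letting $t\nearrow0$ in \eqref{Rlow}, we find that $R(z_i,0)\to\infty$ for any $z_i\in B(x_i,4)$. So (c) holds for large $i$, which is the desired contradiction.
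\end{proof}

We return to our flow. In the next two lemmas $t_0\in[-1,0)$ is arbitrary, all quantities are evaluated at time $t_0$, and no constant depends on $t_0$.

\begin{Lemma}\label{damp}
There is a $C_1<\infty$, and for each integer $p\geq1$ and each $D<\infty$ there is an $s_1>0$, such that the following holds for $s\leq s_1$. Let $W\geq0$ with $\|W\|_{L^4(M)}\leq D$, and let $\varphi\geq0$ be smooth. Suppose that $L\varphi\leq W\varphi$ and $R\geq\beta s^{-2}$ on $B(x,3s)$ for some $\beta>0$. Then
\[ \sup_{B(x,2s)}\varphi^2\leq\Big(\frac{C_1}{p\beta}\Big)^{1/p}\sup_{B(x,3s)}\varphi^2. \]
\end{Lemma}

\begin{proof}
On $B(x,3s)$ the function $v=\varphi^p$ satisfies $-4\Delta v+pRv\leq pWv$. Put $Q(\xi)=\int(4|\nabla\xi|^2+R\xi^2)$. For $\xi$ supported in $B(x,3s)$, (F3) gives $\|\xi\|_{L^2}^2\leq Cs^2\|\xi\|_{L^4}^2$. So for small $s$, inequality \eqref{sob} becomes $\|\xi\|_{L^4}^2\leq2C_SQ(\xi)$.

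We may assume that $spD\leq1$. Since $R>0$ on the ball, Moser iteration with Lipschitz functions of $d(x,\cdot)$ as cutoffs yields
\begin{equation}\label{moser}
\sup_{B(x,2s)}v^2\leq Cs^{-4}\int_{B(x,5s/2)}v^2,
\end{equation}
with $C$ independent of $p$, $D$, and $\beta$. Next, let $\eta$ be a cutoff in $B(x,3s)$ that equals $1$ on $B(x,5s/2)$ and has $|\nabla\eta|\leq4/s$. Testing the inequality for $v$ against $\eta^2v$ gives
\[ Q(\eta v)+(p-1)\int R\,\eta^2v^2\leq4\int|\nabla\eta|^2v^2+p\|W\|_{L^2(B(x,3s))}\|\eta v\|_{L^4}^2. \]
As $\|W\|_{L^2(B(x,3s))}\leq CDs$, the last term is at most $\frac12Q(\eta v)$ for small $s$. Hence
\[ \tfrac12p\beta s^{-2}\int\eta^2v^2\leq4\int|\nabla\eta|^2v^2\leq Cs^2\sup_{B(x,3s)}v^2. \]
Together with \eqref{moser}, this proves the lemma.
\end{proof}

The following is the central estimate.

\begin{Lemma}\label{slice}
For all $D<\infty$ and $r_0>0$ there is a $C<\infty$ such that the following holds. Let $W\geq0$ with $\|W\|_{L^4(M)}\leq D$, and let $\varphi\geq0$ be smooth with $L\varphi\leq W\varphi$ on $\{\rRm<r_0\}$. Then
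\[ \int_{\{\rRm\leq r\}}\varphi^2\leq Cr^4\sup_M\varphi^2\qquad\text{for all $r>0$.} \]
\end{Lemma}

\begin{proof}
Let $C_0$ be the covering constant of (F3) for $\gamma=\frac14$. Put $\Lambda=2C_0C_1$, and take $\delta=\delta(A,\Lambda)$ from Lemma \ref{tri}. Choose an integer $p\geq2C_1/\delta$ and put $\theta=2^{-1/p}$, so that $\frac12\leq\theta<1$. Finally, choose $s_0\leq\delta$ so small that Lemma \ref{damp} applies at scales $s\leq s_0$ with both exponents $1$ and $p$, and so that any point within $d$-distance $4s_0$ of $\{\rRm\leq\delta s_0\}$ lies in $\{\rRm<r_0\}$. The last condition can be met by (F3).

The volume of $M$ is bounded, so we may assume that $r\leq\delta s_0$. For $E\in\IR$ and $s\leq s_0$ define
\begin{gather*}
X(E,s):=\{y:\ \rRm(y)\leq r,\ \NN(y,s/\delta)\geq E\},\\
I(x,s,E):=\int_{X(E,s)\cap B(x,s)}\varphi^2,\qquad m(x,s):=\sup_{B(x,3s)}\varphi^2.
\end{gather*}
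The set $X(E,s)$ grows as $s$ decreases.

\begin{Claim}\label{count}
For each $E$ there is a constant $K_E$, independent of $r$ and $\varphi$, such that $I(x,s,E)\leq K_E\,r^4m(x,s)$ for all $x\in M$ and $s\leq s_0$.
\end{Claim}

\begin{proof}
If $E>0$, then $X(E,s)$ is empty. So it suffices to prove the claim for $E$, assuming it for $E+\delta$. Let $C_2$ be the covering constant for $\gamma=\delta^2$. For $s\leq r/\delta$, (F3) gives $I(x,s,E)\leq C_3r^4m(x,s)$ with $C_3=C\delta^{-4}$. We put
\[ K_E:=\max\Big\{C_3,\ \frac{C_2K_{E+\delta}}{1-\theta}\Big\} \]
and argue by induction on the scale. Thus let $s>r/\delta$, and suppose that the bound for $E$ is known at scale $s/4$.

Let $Y$ be the set of all $y\in X(E,s)\cap B(x,s)$ with $\NN(y,\delta s)<E+\delta$. The remaining points of $X(E,s)\cap B(x,s)$ lie in $X(E+\delta,\delta^2s)$. Covering $B(x,s)$ by balls of radius $\delta^2s$, we obtain
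\begin{equation}\label{shed}
I(x,s,E)\leq\int_Y\varphi^2+C_2K_{E+\delta}\,r^4m(x,s)\leq\int_Y\varphi^2+(1-\theta)K_E\,r^4m(x,s).
\end{equation}
If $Y$ is empty, we are done. Otherwise pick $y\in Y$. After rescaling by $s^{-1}$, every point of $Y$ is $\delta$-pinched and Lemma \ref{tri} applies at $y$. Note that $B(x,3s)\subset B(y,4s)$ and $B(x,3s)\subset\{\rRm<r_0\}$, and that $B(z,3s/4)\subset B(x,2s)$ for every $z\in B(x,s)$.

In case (a) we have $X(E,s)\cap B(x,s)\subset B(y,s/4)$, because $r<\delta s$. Without using \eqref{shed} we get
\[ I(x,s,E)\leq I(y,s/4,E)\leq K_E\,r^4m(x,s). \]

In case (b) we have $Y\subset B(y,s/4)$. Lemma \ref{damp} with exponent $p$ and $\beta=\delta$ gives $m(y,s/4)\leq\theta\,m(x,s)$. Hence $\int_Y\varphi^2\leq\theta K_E\,r^4m(x,s)$.

In case (c) we cover $B(x,s)$ by $C_0$ balls $B(z_j,s/4)$. Lemma \ref{damp} with exponent $1$ and $\beta=\Lambda$ gives $m(z_j,s/4)\leq m(x,s)/2C_0$. Hence $\int_Y\varphi^2\leq\frac12K_E\,r^4m(x,s)$.

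In the last two cases, \eqref{shed} completes the induction.
\end{proof}

Since $X(-A,s_0)=\{\rRm\leq r\}$, it remains to cover $M$ by a bounded number of balls of radius $s_0$. Put $\sigma=s_0^2/64H$, and assign to each $x$ a point $z_x$ as in (F1) at time $t_0-\sigma$. If $z_x$ and $z_y$ lie in the same $g(t_0-\sigma)$-ball of radius $s_0/8$, then $d(x,y)\leq s_0/2$. The metrics $g(t)$, $t\in[-2,-\sigma]$, form a compact family, so boundedly many such balls cover $M$.
\end{proof}

We now pass to the singular time. The function $\rho$ is positive and $1$-Lipschitz on $(Z,g_0)$. If $\rho(x)\geq r$, then the metrics $g(t)$, $t\in[-r^2,0]$, are uniformly equivalent near $x$, so the curvature is bounded up to time $0$ on $B_{g(-r^2)}(x,cr)$. It follows that the sets $\{\rho\geq r\}$ are compact. In the same way, if $\rRm(x)\geq r$ at a sequence of times $t_i\nearrow0$, then $\rho(x)\geq cr$.

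By Shi's estimates and Perelman's noncollapsing theorem, $g_0$ has uniformly bounded geometry at scale $\rho(x)$ around each $x$. Mollifying a function of $\rho$ therefore yields cutoffs $\chi_r\in C_c^\infty(Z;[0,1])$ with
\begin{equation}\label{cut}
\chi_r=0\text{ on }\{\rho\leq r\},\qquad\chi_r=1\text{ on }\{\rho\geq2r\},\qquad r|\nabla\chi_r|+r^2|\nabla^2\chi_r|\leq C.
\end{equation}
We write $A_r:=\{r\leq\rho\leq2r\}$.

\begin{Lemma}\label{green}
Let $P\in L^4(Z)$ be smooth and nonnegative with $\|P\|_{L^2}\leq1/2C_S$, and put $L_P:=L+2-P$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item For each nonnegative $\zeta\in C_c^\infty(Z)$ there is a smooth bounded $\varphi_\zeta\geq0$ on $Z$ with $L_P\varphi_\zeta=\zeta$ and $\int_{\{\rho\leq r\}}\varphi_\zeta^2\,dg_0\leq Cr^4$ for all $r>0$.
\item If $v\in L^2(Z)$ is smooth and $L_Pv\leq0$, then $v\leq0$.
\end{enumerate}
\end{Lemma}

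\begin{proof}
(a) Regard $\zeta$ and $P_i:=\chi_{1/i}P$ as functions on $M$. Choose $t_i\nearrow0$ so quickly that, with respect to $g(t_i)$, the norms $\|P_i\|_{L^4}$ are bounded and $\|P_i\|_{L^2}\leq3/4C_S$. By \eqref{sob}, we have the inequalities of quadratic forms
\[ L_{g(t_i)}+2-P_i\geq\tfrac14(L_{g(t_i)}+2)\geq\tfrac14. \]
So the equation $(L_{g(t_i)}+2-P_i)\varphi_i=\zeta$ has a smooth solution $\varphi_i\geq0$ on $M$, and the $\varphi_i$ are bounded in $L^2$. By \eqref{sob} and Moser iteration they are uniformly bounded.

For some $r_0>0$ and all large $i$ we have $\rRm\geq r_0$ on $\supp\zeta$ at time $t_i$, and $L\varphi_i\leq P_i\varphi_i$ off $\supp\zeta$. Thus Lemma \ref{slice} applies to $\varphi_i$ with a constant independent of $i$. Let $\varphi_\zeta$ be a locally smooth subsequential limit of the $\varphi_i$ on $Z$. A point with $\rho\leq r$ has $\rRm\leq Cr$ at time $t_i$ for all large $i$, so Fatou's lemma gives the estimate.

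(b) Let $\varphi=\varphi_\zeta$ and $\xi_r:=\chi_{r/2}-\chi_{2r}$. Then $\xi_r\geq0$ equals $1$ on $A_r$ and is supported in $\{r/2\leq\rho\leq4r\}$, which is disjoint from $\supp\zeta$ for small $r$. By \eqref{sob} we have $L_P\geq\frac12(L+2)\geq-2\Delta$ on $C_c^\infty(Z)$. Therefore
\[ 2\int_{A_r}|\nabla\varphi|^2\leq\int\xi_r\varphi\,L_P(\xi_r\varphi)=4\int|\nabla\xi_r|^2\varphi^2\leq Cr^2. \]
Integrating by parts, we obtain
\[ 0\geq\int\chi_r\varphi\,L_Pv=\int v\chi_r\zeta-\int_{A_r}v\big(4\varphi\Delta\chi_r+8\langle\nabla\chi_r,\nabla\varphi\rangle\big). \]
By \eqref{cut}, part (a), and the gradient bound, the last integral has absolute value at most $C\|v\|_{L^2(A_r)}$, which tends to zero with $r$. Hence $\int v\zeta\leq0$ for every nonnegative $\zeta\in C_c^\infty(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Any $L^2$ solution of $(L+2)v=0$ is smooth, and it vanishes by Lemma \ref{green}(b) with $P=0$, applied to $\pm v$. As $L+2\geq1$, this is equivalent to essential self-adjointness \cite{RS}.

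Now let $w$ and $W$ be as in the statement. Since $Z$ has finite volume, $P:=(1-\chi_{r_1})(W+2)$ satisfies the hypothesis of Lemma \ref{green} for small $r_1$. Moreover,
\[ L_Pw\leq\chi_{r_1}(W+2)w=:\zeta\in C_c^\infty(Z). \]
Applying Lemma \ref{green}(b) to $w-\varphi_\zeta$ gives $w\leq\varphi_\zeta$, and the theorem follows from Lemma \ref{green}(a).
\end{proof}

\section{Proof of Theorem \ref{thmA}}
From now on $\chi_r$, $\xi_r$, and $A_r$ denote the restrictions of these objects to $Z'$. Because $Z'$ is a union of components of $Z$, the cutoffs have compact support in $Z'$, and we extend them by zero to $N$. Theorem \ref{thmB} applies to functions on $Z'$, extended by zero to $Z$. Heat kernels now refer to $(N,h(t))$.

Fix $t_1\in(0,T']$. We consider two kinds of positive solutions $u=(4\pi\tau)^{-2}e^{-f}$ of the conjugate heat equation on $N\times(0,t_1)$, where $\tau=\tau_1+t_1-t$. Either $\tau_1=0$ and $u=K(x,t_1;\cdot,\cdot)$, in which case we set $\mu_1=0$. Or $\tau_1>0$ and $u(\cdot,t_1)$ is the square of a minimizer for $\mu_1:=\mu(h(t_1),\tau_1)$. In both cases, Perelman's Harnack inequality \cite[\S9]{Per1} states that
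\begin{equation}\label{harnack}
\tau\big(2\Delta f-|\nabla f|^2+R\big)+f-4\leq\mu_1.
\end{equation}
(In the second case, equality holds at time $t_1$ by the Euler--Lagrange equation, and the inequality propagates backwards by the maximum principle.)

\begin{Lemma}\label{trace}
The function $u$ extends smoothly to $Z'\times[0,t_1)$. Its value $u_0$ at time $0$ is positive and bounded, and $\int_{\{\rho\leq r\}}u_0\,dg_0\leq Cr^4$ for all $r>0$.
\end{Lemma}

\begin{proof}
On $Z'$ the coefficients of the conjugate heat equation are smooth up to $t=0$, which is the final time for this backward equation. As $u$ has mass $1$, interior estimates give the smooth extension, with $\int u_0\,dg_0\leq1$. The strong maximum principle gives $u_0>0$. With $w=\sqrt{u_0}$ and $\tau_0=\tau_1+t_1$, inequality \eqref{harnack} at time $0$ reads
\begin{equation}\label{sub}
\tau_0Lw\leq\big(\mu_1+4+2\log(4\pi\tau_0)+\log w^2\big)w.
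\end{equation}
Hence $Lw\leq Ww$ with $W=C(1+\log(1+w^2))$. Since $W^4\leq C(1+w^2)$ is integrable, Theorem \ref{thmB} applies.
\end{proof}

For the kernel based at $(x,t_1)$, we write $K_0(x,\cdot)$ for $u_0$ and $\nu_t$ for $\nu_{x,t_1;t}$. By Lemma \ref{trace} and \eqref{cut},
\begin{equation}\label{cap}
\lim_{t\searrow0}\int|\nabla\chi_r|^2d\nu_t=\int|\nabla\chi_r|^2K_0(x,\cdot)\,dg_0\leq Cr^2.
\end{equation}
We shall combine this with the Poincar\'e inequality of \cite{HN},
\begin{equation}\label{poincare}
\int\chi^2d\nu_t-\Big(\int\chi\,d\nu_t\Big)^2\leq2(t_1-t)\int|\nabla\chi|^2d\nu_t,
\end{equation}
which is valid on complete flows whose curvature and its derivatives are bounded on $[t,t_1]$.

\begin{Lemma}\label{noloss}
We have $\int_{Z'}u_0\,dg_0=1$, and assertion \textnormal{(i)} holds.
\end{Lemma}

\begin{proof}
First let $u$ be a kernel, and put $a=\int u_0\,dg_0\in(0,1]$. Take $\chi=\chi_r$ in \eqref{poincare}, and let first $t$ and then $r$ tend to $0$. By \eqref{cap} we get $a-a^2\leq0$, so $a=1$. A solution of the second kind is an average of kernels, and the interior estimates on $Z'$ are uniform in the base point, so it too has $\int u_0\,dg_0=1$.

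Let $\widetilde N$ be the universal cover of $N$. Assertion (i) says precisely that the preimage of $Z'$ in $\widetilde N$ is connected. Suppose that it had two distinct components $Z_1$ and $Z_2$. Let $\tilde\nu_t$ be the conjugate heat kernel measure on $\widetilde N$ based at a lift of $(x,t_1)$; it pushes forward to $\nu_t$. As in the proof of Lemma \ref{trace}, its density extends smoothly and positively to time $0$ on each $Z_j$. So there are compact sets $\Omega_j\subset Z_j$ and a $c>0$ with $\tilde\nu_t(\Omega_j)\geq c$ for $j=1,2$ and all small $t$.

Let $\chi$ equal the lift of $\chi_r$ on $Z_1$ and $0$ elsewhere. For small $r$ we have $\chi=1$ on $\Omega_1$ and $\chi=0$ on $\Omega_2$, so the variance of $\chi$ with respect to $\tilde\nu_t$ is at least $c^2$. Applying \eqref{poincare} on $\widetilde N$ gives $c^2\leq2t_1\int_N|\nabla\chi_r|^2d\nu_t$. For small $r$ this contradicts \eqref{cap}.
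\end{proof}

For the scalar curvature we also need the rate at which the mass leaves $N\setminus Z'$.

\begin{Lemma}\label{rate}
There are $c,C>0$ such that for all small $r$ and all $t\in(0,cr^2]$,
\[ |R_{h(t)}|\leq Cr^{-2}\ \text{ on }A_r,\qquad\nu_t(A_r)\leq Cr^4,\qquad\int_N(1-\chi_r)\,d\nu_t\leq Cr^4. \]
\end{Lemma}

\begin{proof}
Apply (F4) to the closed flow $h$ on the balls of radius $r/4$ about points of $Z'\cap\{\rho\geq r/2\}$, starting at a positive time that we then send to $0$. This gives the curvature bound, and also $|\Delta_{h(t)}\chi_r|+|\Delta_{h(t)}\xi_r|\leq C_4r^{-2}$ for $t\leq cr^2$.

Consequently $(\xi_r-C_4r^{-2}t)_+$ is a subsolution of the heat equation with compact support in $Z'$, and its integral against $\nu_t$ is nonincreasing in $t$. If $c\leq1/2C_4$, then this function is at least $\frac12$ on $A_r$. So by Lemma \ref{trace},
\[ \nu_t(A_r)\leq2\int\xi_rK_0(x,\cdot)\,dg_0\leq Cr^4. \]
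It follows that $\big|\frac{d}{dt}\int\chi_r\,d\nu_t\big|=\big|\int\Delta\chi_r\,d\nu_t\big|\leq Cr^2$. At time $0$ we have $\int\chi_rK_0(x,\cdot)\,dg_0\geq1-Cr^4$ by Lemmas \ref{trace} and \ref{noloss}. Integrating in time gives the last bound.
\end{proof}

The next lemma finishes the proof of Theorem \ref{thmA}.

\begin{Lemma}
Assertions \textnormal{(ii)--(v)} hold.
\end{Lemma}

\begin{proof}
(ii) On $N$ the maximum principle gives $R_{h(t)}\geq-2/t$ and $R(x,t_1)\geq\int R\,d\nu_t$. Fix a small $r_1$, and let $r=2^{-j}r_1$ and $t=cr^2$. We decompose
\[ 1=\chi_{r_1}+(\chi_r-\chi_{r_1})+(1-\chi_r), \]
where the middle term is supported in $\bigcup_{k=0}^jA_{2^kr}$. By Lemma \ref{rate},
\[ R(x,t_1)\geq\int\chi_{r_1}R\,d\nu_t-C\sum_{k=0}^j(2^kr)^2-\frac{2}{cr^2}\,Cr^4\geq\int\chi_{r_1}R\,d\nu_t-Cr_1^2. \]
Letting $j\to\infty$, we obtain
\[ R(x,t_1)\geq\Big(\inf_{Z'}R_{g_0}\Big)\int\chi_{r_1}K_0(x,\cdot)\,dg_0-Cr_1^2. \]
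By Lemma \ref{noloss} the integral tends to $1$ as $r_1\to0$, which proves the first inequality. The second is the maximum principle on $M$.

(iii) Since $R_{h(t)}\geq-1$ by (ii), we have $\int_NK(x,t_1;y,t)\,dh_{t_1}(x)\leq e^{t_1}$ for all $y$ and $t$. By Fatou's lemma the same bound holds for $K_0$. Lemma \ref{noloss} now yields
\[ \vol(N,h(t_1))=\int_{Z'}\int_NK_0(x,y)\,dh_{t_1}(x)\,dg_0(y)\leq e^{t_1}\vol(Z',g_0). \]
The matching lower bound as $t_1\searrow0$ follows from the smooth convergence on $Z'$.

(iv) Let $u$ be of the second kind and $w=\sqrt{u_0}$. Multiplying \eqref{sub} by $\chi_r^2w$ and integrating by parts, we find that $w_r:=\chi_rw$ satisfies
\begin{multline*}
\int\Big(\tau_0\big(4|\nabla w_r|^2+Rw_r^2\big)-w_r^2\log w^2\Big)dg_0\\
\leq\big(\mu_1+4+2\log(4\pi\tau_0)\big)\int w_r^2\,dg_0+4\tau_0\int|\nabla\chi_r|^2w^2dg_0.
\end{multline*}
As $r\to0$, the last integral is $O(r^2)$ and $\int w_r^2\log\chi_r^2\,dg_0=O(r^4)$ by Lemma \ref{trace}, while $\int w_r^2\,dg_0\to1$ by Lemma \ref{noloss}. Hence
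\[ \limsup_{r\to0}\WW\big(g_0,w_r/\|w_r\|_{L^2},\tau_0\big)\leq\mu_1. \]
Each $w_r$ has compact support in $Z$, so after normalization it is a test function on $(M,g(s))$ for every $s<0$. It follows that $\limsup_{s\nearrow0}\mu(g(s),\tau_0-s)\leq\mu_1$. Since $\mu(g(s),\tau_0-s)$ is nondecreasing in $s$, we conclude that
\[ \mu(g(s),\tau_1+t_1-s)\leq\mu(h(t_1),\tau_1)\qquad\text{for all $s<0$.} \]
The inequality for $\lambda$ follows, because $\lambda=\lim_{\tau\to\infty}\mu(\cdot,\tau)/\tau$ on a closed manifold.

(v) Let $\psi$ be a bounded solution with initial value $\psi_0$ on $Z'$. Letting $t\searrow0$ in $\psi(x,t_1)=\int\psi\,d\nu_t$ and using Lemma \ref{noloss}, we get
\[ \psi(x,t_1)=\int_{Z'}\psi_0\,K_0(x,\cdot)\,dg_0. \]
This proves uniqueness. For existence, let $\psi^{r,t}$ solve the heat equation on $N\times[t,T']$ with value $\chi_r\psi_0$ at time $t$. These solutions are uniformly bounded. By local parabolic estimates, as first $t$ and then $r$ tend to $0$ they subconverge locally smoothly to a bounded solution $\psi$ that attains $\psi_0$ on $Z'$. Along a Ricci flow $|\nabla\psi^{r,t}|^2$ is a subsolution of the heat equation, so
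\[ |\nabla\psi^{r,t}|(x,t_1)\leq\|\nabla(\chi_r\psi_0)\|_{L^2(\nu_t)}\leq\|\chi_r\nabla\psi_0\|_{L^2(\nu_t)}+\sup|\psi_0|\,\|\nabla\chi_r\|_{L^2(\nu_t)}. \]
By \eqref{cap}, in the limit this gives $|\nabla\psi|(x,t_1)\leq\sup_{Z'}|\nabla\psi_0|$.
\end{proof}

\end{document}
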